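# Lyapunov Exponents for a Dilute, Field-driven Lorentz Gas at Arbitrary Field Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Both nonzero Lyapunov exponents of a dilute, random, two-dimensional Lorentz gas with a Gaussian thermostat are obtained for every strength of the applied field, from an exact hypergeometric solution of the Lorentz-Boltzmann equation. With $\varepsilon=qE/mv$ and $t_0$ the mean free time, the weak-field expansion is $\lambda_\pm=\lambda_\pm^0-a_\pm\varepsilon^2t_0+b_\pm\varepsilon^4t_0^3+\dots$. Here $a_+=11/48$ and $a_-=7/48$ were known, while $b_+=4319/30720$ and $b_-=-269/30720$. The series for $\lambda_++\lambda_-$ diverges at every nonzero field. The exact formulas are then proved for the deterministic billiard. For non-overlapping disks placed at random in a large periodic cell, they give the infinite-time exponents and current, with high probability, up to a power of the density. Neither molecular chaos nor ergodicity is assumed.

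---

When a driven system is held in a steady state by a Gaussian thermostat, its dissipation is fixed by the sum of its Lyapunov exponents [1,2]. The individual exponents are harder to find. Kinetic theory supplies them for dilute gases, but with two limitations. It has been carried out as an expansion in the field. It also assumes that collisions remain uncorrelated forever, although a Lyapunov exponent is an infinite-time average along one deterministic trajectory.

We consider a particle of charge $q$, mass $m$ and fixed speed $v$, moving in a uniform field $E$ among hard disks of radius $a$ and density $n$, with $na^2\ll1$. Van Beijeren, Dorfman, Cohen, Posch and Dellago [3] computed its two nonzero exponents to order $E^2$ from an extended Lorentz-Boltzmann (LB) equation. Later work treated three dimensions in weak fields [4], ring-collision corrections in weak fields [5], and density corrections at zero field [6]. On the rigorous side, the steady state of a fixed periodic array is known to exist in weak fields [2]. Derivations of the LB equation for random scatterers [7] cover times that are bounded, or limited by a power of the inverse density.

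Here we remove both limitations for the two-dimensional gas. We first solve the kinetic theory exactly in the field, Eqs. (9), (11) and (12). We then prove that these formulas describe the billiard itself, with the long-time limit taken first, at fixed density and for a fixed configuration. To our knowledge neither result has been obtained before.

We take $v$ and the mean free path $\ell=(2na)^{-1}$ as units. From now on $a$ stands for $2na^2$, $\varepsilon$ stands for $qEt_0/mv$, and the density is $1/(2a)$. With $z=x+iy$ and the field along $x$, the motion between collisions obeys
$$\dot z=e^{i\theta},\qquad \dot\theta=-\varepsilon\sin\theta .\tag{1}$$
Thus $\Theta=\theta+\varepsilon y$ is constant in flight. Let a flight start at angle $\theta$, and let $\theta_t$ and $Z$ be its angle and displacement at time $t$. Equation (1) gives
$$G\equiv e^{\varepsilon\,{\rm Re}Z}=\cosh\varepsilon t+\cos\theta\,\sinh\varepsilon t,\qquad \frac{\partial\theta_t}{\partial\theta}=\frac1G,\tag{2}$$
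$$\zeta(Z)\equiv\frac{e^{\varepsilon Z}-1}{\varepsilon}=Se^{i\theta},\qquad S\equiv\int_0^tG\,dt'=\frac2\varepsilon\sinh\frac{\varepsilon t}2\;G(\theta,t/2).\tag{3}$$
Equation (3) expresses Wojtkowski's observation that $e^{\varepsilon z}$ maps flights to straight lines; it also maps the disks to strictly convex sets when $\varepsilon a<1$ [8]. Put $J=S/G$. Since $\dot J=1-\varepsilon J\cos\theta_t$,
$$te^{-\varepsilon t}\le(1-e^{-\varepsilon t})/\varepsilon\le J\le te^{\varepsilon t},\tag{4}$$
and the lower bounds also hold for $S$.

At a collision let $e^{i\psi}$ be the outward normal and $\phi$ the signed angle of incidence. The incoming and outgoing angles are $\psi+\pi-\phi$ and $\psi+\phi$, and the impact parameter is $b=\sin\phi$.

To follow the separation of two nearby trajectories, let $\xi$ be their distance along the normal and $u$ their difference in $\Theta$. In flight $u$ is constant and $\dot\xi=u-\varepsilon\xi\cos\theta_t$, so
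$$(\xi,u)\mapsto\big((\xi+Su)/G,\ u\big).\tag{5}$$
At a collision the two values of $\Theta$ add up to $2\psi+\pi+2\varepsilon y$, and the two values of $\xi$ are $\mp a\cos\phi\,d\psi$. Hence
$$(\xi,u)\mapsto-(\xi,\ u+K\xi),\qquad K=\frac{2(1+\varepsilon a\cos\psi)}{a\cos\phi}.\tag{6}$$
These maps are exact, and they are equivalent to the radius-of-curvature equations of Ref. [5]. We define $\lambda_+(t)\ge\lambda_-(t)$ as $t^{-1}$ times the logarithms of the singular values of their product up to time $t$. The determinant of this product is $e^{-\varepsilon[x(t)-x(0)]}$.

In the LB description the flight times $t$ have density $e^{-t}$, the impact parameters $b$ are uniform on $[-1,1]$, and all of these are independent. The outgoing angles then form a Markov chain,
$$\theta'=\theta_t+\pi+2\arcsin b .$$
Its collision kernel is $\frac14|\sin(\chi/2)|$, where $\chi=\theta'-\theta_t$. Any two translates of this kernel overlap in mass at least $\pi/12$. The transition operator $P$ therefore reduces the oscillation of a function by a factor $1-\pi/12$, and the chain has a unique stationary density $g(\theta)$. Angular brackets will denote the average over $\theta$, $t$ and $b$ in this state.

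For the positive exponent we average the logarithm of the stretching per collision, as was done at zero field in Ref. [9]. Just after a collision $\xi/u=O(a)$. To leading order in the density, the next flight and collision therefore multiply $|u|$ by $2J/(a\cos\phi)$. The negative exponent then follows from the determinant, with no need for a time-reversed kinetic equation. Since $\langle\ln\cos\phi\rangle=\ln2-1$, the kinetic values are
$$\lambda_+=1-\ln a+\langle\ln S\rangle-\langle\ln G\rangle,\qquad \lambda_-=-1+\ln a-\langle\ln S\rangle .\tag{7}$$
The theorem below justifies these steps.

To evaluate Eq. (7) we need $g$. Let $f$ be the density of the incoming angle $\theta_t$. The collision kernel has Fourier coefficients $(1-4k^2)^{-1}$, so it is the Green function of $1+4\partial_\theta^2$. The stationary LB equation is thus the pair
$$f-\varepsilon(f\sin\theta)'=g,\qquad g+4g''=f .\tag{8}$$
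Both hold if $4g'=\varepsilon\sin\theta\,(g+4g'')$. With $\mu=\cos\theta$ this reads
$$(1-\mu^2)g_{\mu\mu}+(\varepsilon^{-1}-\mu)g_\mu+g/4=0,$$
which is hypergeometric. The solution regular at $\theta=\pi$ gives
$$g\propto{}_2F_1\!\left(-\tfrac12,\tfrac12;\nu;\cos^2\tfrac\theta2\right),\quad f\propto{}_2F_1\!\left(\tfrac12,\tfrac32;\nu+1;\cos^2\tfrac\theta2\right),\quad \nu=\frac{1+\varepsilon}{2\varepsilon},\tag{9}$$
each normalized to unity.

The function $f$ is positive and integrable. For $\varepsilon>1$ it diverges in the field direction as $|\theta|^{1/\varepsilon-1}$. The function $g$ is continuously differentiable with $g''$ integrable, so Eqs. (8) hold on the whole circle. For smooth $\varphi$, the first of them gives
$$\frac{d}{dt}\Big[e^{-t}\!\int\varphi(\theta_t)f\,d\theta\Big]=-e^{-t}\!\int\varphi(\theta_t)g\,d\theta .$$
Integrating over $t$ shows that $f$ is the incoming density produced by $g$. Hence Eq. (9) is the stationary state.

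Taking $\varphi=\cos\theta$ shows that $\langle\ln G\rangle=\varepsilon j$, where $j=\int f\cos\theta\,d\theta$ is the drift velocity. The modes $f_k=\int f\cos k\theta\,d\theta$, used perturbatively for related models in Ref. [10], satisfy
$$f_{k-1}-f_{k+1}=B_kf_k,\qquad B_k=\frac{8k}{\varepsilon(4k^2-1)} .\tag{10}$$
They are positive, because $f$ is a series in $\cos^2(\theta/2)$ with positive coefficients. So $j=f_1$ lies between successive approximants of $1/(B_1+1/(B_2+\cdots))$. This fraction converges by the Seidel-Stern criterion, $\sum B_k=\infty$. Equivalently,
$$j=\cfrac{3\varepsilon/8}{1+\cfrac{\alpha_1\varepsilon^2}{1+\cfrac{\alpha_2\varepsilon^2}{1+\cdots}}},\qquad \alpha_k=\frac{(4k^2-1)(4(k+1)^2-1)}{64k(k+1)} .\tag{11}$$

Let $\gamma$ be Euler's constant and $\Psi$ the digamma function. Expanding the logarithm gives $\langle\ln(1-e^{-\varepsilon t})\rangle=-\gamma-\Psi(1+1/\varepsilon)$. Equations (3) and (7) now yield, for every field,
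$$\boxed{\lambda_+=\lambda_0+\Phi-\varepsilon j,\qquad \lambda_-=-\lambda_0-\Phi,}\tag{12}$$
where $\lambda_0=1-\gamma-\ln a$ is the field-free exponent and
$$\Phi=\varepsilon-\ln\varepsilon-\Psi\!\left(1+\frac1\varepsilon\right)+\int_0^{2\pi}\!d\theta\,g(\theta)\int_0^\infty\!dt\,e^{-t}\ln\!\left(\cos^2\frac\theta2+e^{-\varepsilon t}\sin^2\frac\theta2\right).$$
At $\varepsilon=0$ we have $\Phi=j=0$.

For weak fields, Taylor expansion of Eq. (2) gives, for $s=1$ or $\frac12$,
$$\langle\ln G(\theta,st)\rangle=s\varepsilon\langle\mu\rangle+s^2\varepsilon^2\langle1-\mu^2\rangle-2s^3\varepsilon^3\langle\mu-\mu^3\rangle+s^4\varepsilon^4\langle8\mu^2-6\mu^4-2\rangle+O(\varepsilon^6).$$
By Eq. (10) and $\langle\cos k\theta\rangle=f_k/(1-4k^2)$, the four averages are, to the order needed,
$$-\frac\varepsilon8+\frac{45\varepsilon^3}{1024},\qquad \frac12+\frac{3\varepsilon^2}{256},\qquad-\frac\varepsilon{32},\qquad-\frac14 .$$
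The prefactor in Eq. (3) contributes $-\gamma+\varepsilon^2/12-\varepsilon^4/120$ to $\langle\ln S\rangle$. Therefore
$$\lambda_+=\lambda_0-\frac{11}{48}\varepsilon^2+\frac{4319}{30720}\varepsilon^4+O(\varepsilon^6),\qquad
\lambda_-=-\lambda_0-\frac7{48}\varepsilon^2-\frac{269}{30720}\varepsilon^4+O(\varepsilon^6).\tag{13}$$
The quadratic terms are those of Ref. [3], and their sum gives the diffusion coefficient $3\ell v/8$.

This expansion does not converge. In the continued fraction (11), the coefficient of $(-\varepsilon^2)^k$ in $8j/3\varepsilon$ is a polynomial in the $\alpha$'s with positive integer coefficients. It contains the term $\alpha_1\cdots\alpha_k\ge(k!)^2/8^k$. Hence the series for $\lambda_++\lambda_-=-\varepsilon j$ has zero radius of convergence.

In the opposite limit $\varepsilon\to\infty$, we have $g\to\frac14|\sin(\theta/2)|$ and $\langle\ln\cos^2(\theta/2)\rangle\to-2$. Dominated convergence in Eq. (12) then gives
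$$\lambda_+=1-\ln(a\varepsilon)+o(1),\qquad\lambda_-=1-\varepsilon+\ln(a\varepsilon)+o(1).\tag{14}$$

We turn to the deterministic billiard. In Ref. [3] the kinetic results were tested by simulating non-overlapping disks in a periodic cell, and we work in that setting. Place Poisson points of density $1/(2a)$ in a periodic square of side $L$, and center a disk at each. Remove overlaps by deleting some of the disks that overlap another. Any rule is allowed, for example rejection during sequential placement.

**Theorem.** *Fix any $\varepsilon_m<\infty$ and put $\kappa=[40000(1+\varepsilon_m)]^{-1}$. Let $a$ be sufficiently small, depending only on $\varepsilon_m$. Let $0\le\varepsilon\le\varepsilon_m$ and $\ln^3(1/a)\le L\le a^{-\kappa}$. With probability at least $1-a^\kappa$, the configuration is such that for Lebesgue-almost every initial condition*
$$\limsup_{t\to\infty}|\lambda_\pm(t)-\lambda_\pm|\le a^\kappa,\qquad\limsup_{t\to\infty}|x(t)/t-j|\le a^\kappa,\tag{15}$$
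*with $j$ and $\lambda_\pm$ given by Eqs. (11) and (12).*

The proof bounds exponential moments of time averages by sums of inverse stretching factors over beams of trajectories. This device is familiar from hyperbolic dynamics [11]. Its advantage here is that a small relative error per collision can be tolerated forever, so recollisions never have to be excluded. We show that a random configuration satisfies the required one-collision estimate at all of its disks simultaneously.

Constants $C$, and those implied by $O(\cdot)$, depend only on $\varepsilon_m$. Choose $\delta$ within a factor 2 of $a^{1/200}$, with $2\pi/\delta$ an integer, and set
$$T=\ln^2\frac1a,\quad D=\frac a{\delta^2},\quad\eta=\delta^{1/(4+4\varepsilon_m)},\quad T_1=\ln\frac1\eta,\quad\beta=\eta^{1/2},\quad\omega=\eta^{1/4},\quad\Delta=2\delta(1+\delta).$$
Then $e^{\varepsilon T_1}\le\delta^{-1/4}$ and $\delta^{1/4}\le\eta$. Also $a^\kappa$ is comparable to $\eta^{1/50}$.

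Two geometric facts will be used repeatedly. First, a free arc has curvature at most $\varepsilon$ and turns through less than $\pi$. Its chord is therefore at least $\min(t,1)/C$.

Second, by Eq. (3), the launch angle for displacement $Z$ is $\vartheta(Z)=\arg\zeta(Z)$. The function $H=\zeta'/\zeta$ equals $e^{-i\theta_t}/J$ and obeys $H'/H=\varepsilon-H$. Together with Eq. (4), this gives:

**(G)** Let $Z$ be the displacement of a free flight with $t\ge D/2$. Then $a/J\le C\delta^2$, and within distance $O(a)$ of $Z$ the function $H$ changes only by a factor $1+O(\delta^2)$. Up to this relative error, $\nabla\vartheta$ has length $1/J$ there and is normal to the final direction of the flight.

**(a)** We begin with the configuration. Call a Poisson point *paired* if another one, its *partner*, lies within distance $D$. With probability $1-o(a^\kappa)$ the following hold.

(i) No ball of radius $a^{4/5}$ contains three points. At most $a^{-1/20}$ points of the cell are paired. No two points are at a distance between $2a$ and $2a+a\omega$.

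(ii) Every free arc of duration $T$ meets a retained disk. Every free arc of unit duration meets at most $T$ disks.

Property (i) follows from Markov's inequality, since the three expected numbers are $O(L^2a^{1/5})$, $O(L^2\delta^{-4})$ and $O(L^2\omega)$.

For (ii), an arc of duration $T$ contains one of duration $T/2$ on which $\cos\theta\ge0$, possibly after time reversal. There $G\ge1$. By Eq. (2), all such arcs lie within $a/4$ of one of $a^{-C}$ reference arcs. On a reference arc choose $\lfloor T/5\rfloor$ unit pieces, separated by unit times. Each piece independently has probability at least $1/C$ that exactly one Poisson point lies within $3a$ of it, and that this point lies within $a/2$. Such a disk overlaps no other, so it is retained, and it blocks all the nearby arcs. The failure probability $e^{-T/C}$ is smaller than any power of $a$.

The second part of (ii) follows in the same way from the Poisson tail, since the mean number of points within $2a$ of a unit arc is bounded.

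All flight times thus lie between $a\omega$ and $T$. Property (ii) also gives a bound $N=CT^3$ such that, for every $z_0$ and every $\theta\neq\pi$,
$$\{z:\ |z-z_0|\le2T,\ \vartheta(z-z_0)=\theta\}\ \text{ meets at most }N/2\text{ disks}.\tag{16}$$
Indeed, this set lies on $O(T)$ translates of one free path by multiples of $2\pi i/\varepsilon$. On each translate $y$ is monotone and $x$ has at most one turning point, so the relevant part is covered by $O(T)$ unit arcs.

**(b)** Next we define the beams. A *pencil* is a family of rays leaving one disk, labeled by $\theta$ in an interval. Its base angles $\psi(\theta)$ satisfy $|\theta-\psi|\le\pi/2$ and
$$0\le\psi(\theta_2)-\psi(\theta_1)\le\tfrac23(\theta_2-\theta_1)\qquad(\theta_1<\theta_2).$$
The length of the interval, called the width, is at most $3\pi$. The pencil is *narrow* if its width is at most $\Delta$.

Along a pencil $u=(1+O(a))\,d\theta$ and $0\le\xi/u\le a$. By contrast, the rays tangent to a given disk have $\xi/u=-S<0$, by Eq. (5). They cross a pencil transversally, so tangential collisions form a null set.

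A *step* is a flight together with the collision ending it. Primes and $\phi$ refer to that collision. Just before it, $\xi/u$ equals $R=J(1+O(a/S))\ge J$. Equation (6) gives
$$\Lambda\equiv\left|\frac{d\theta'}{d\theta}\right|=(1+KR)(1+O(a)),\qquad\frac{d\psi'}{d\theta'}=\frac{KR}{2+2KR}(1+O(a)).\tag{17}$$
The slope condition is therefore preserved, and $\Lambda\ge1+3\omega/2$ by (i) and Eq. (4).

A flight is *near* if it goes to the partner of the disk it left, and *far* otherwise. For a far flight,
$$\Lambda=\frac{2J}{a\cos\phi}\,(1+O(\delta^2)).\tag{18}$$

**(c)** We study three observables $F$ of a step: its duration, its displacement along $x$, and $\ln\Lambda$. Their kinetic counterparts $F_0(\theta,t,b)$ are
$$t,\qquad{\rm Re}\,Z,\qquad\ln\frac{2J}{a\sqrt{1-b^2}},$$
with means $1$, $j$ and $\lambda_+$.

Let $\bar F(\theta)$ be the average of $F_0$ over $t$ and $b$. Its oscillation is bounded, by Eq. (4). Hence $h=\sum_{k\ge0}P^k(\bar F-\langle F_0\rangle)$ is bounded by $C$ and solves $h=\bar F-\langle F_0\rangle+Ph$. Moreover,
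$$|h(\theta_1)-h(\theta_2)|\le CT\big(\delta^{-1/4}|\theta_1-\theta_2|+\eta\big).\tag{19}$$
To see this, split the $t$ integrals in $\bar F+Ph$ at $T_1$. For $t\le T_1$, the $\theta$ derivatives of $\theta_t$, ${\rm Re}\,Z$ and $\ln J$ are $O(T\delta^{-1/4})$, and the collision kernel is Lipschitz. The times $t>T_1$ contribute $O(T\eta)$ to the difference.

For each observable and each sign put
$$Y=\pm\big[F-\langle F_0\rangle+h(\theta')-h(\theta)\big],$$
and define $Y_0(\theta,t,b)$ likewise from $F_0$. For every $\theta$, the variable $Y_0$ has mean zero over $t$ and $b$. It is bounded by $C(1+t+|\ln t|+|\ln(1-b^2)|)$. Hence the mean of $e^{\beta Y_0}$ is at most $1+C\beta^2=1+C\eta$. For every step of the billiard,
$$e^{\beta Y}\le e^{C\beta T}\Lambda^\beta .\tag{20}$$

Fix one of the six choices, and let $Y_1,Y_2,\dots$ be its values on successive steps. Define
$$V_k=\sup_W\frac1\Delta\int_We^{\beta(Y_1+\dots+Y_k)}\,d\theta ,$$
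where $W$ ranges over all narrow pencils on all retained disks. Define $U_k$ in the same way, but integrate only over rays whose first flight is far. Set $U_0=V_0=1$. We shall prove
$$V_k\le\frac C\delta\sum_{l=0}^k(1-\omega)^lU_{k-l},\tag{21}$$
$$U_k\le(1+T^4\eta)\,U_{k-1}+a^{1/10}V_{k-1}.\tag{22}$$

**(d)** Inequality (21) accounts for bouncing between partners. For a ray that hits the partner, both $\psi$ and $\theta$ lie within $\pi/2+O(D)$ of the direction toward the partner. Consider a pencil that is narrow, or that has just arrived from the partner. On it, only one determination of these angles modulo $2\pi$ can occur.

By convexity in the $e^{\varepsilon z}$ plane, the rays that hit the partner satisfy $\Theta_-(\psi)\le\Theta\le\Theta_+(\psi)$, where $\Theta_\pm$ describe the two tangents. Since $\xi/u<0$ along the tangents and $\xi/u\ge0$ along the pencil, each of $\Theta-\Theta_\pm$ can cross zero only upward. The hitting rays thus form an interval, and by Eq. (17) their image is a single pencil.

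By induction, the rays of $W$ whose first $l$ flights are near are mapped one-to-one onto a single pencil. Changing variables costs, at each of these steps, a factor
$$e^{\beta Y}/\Lambda\le e^{C\beta T}(1+3\omega/2)^{\beta-1}\le1-\omega,$$
because $\beta=\omega^2$. Cut the image into at most $C/\delta$ narrow pencils. Summing over the number $l$ of initial near flights gives (21).

**(e)** For (22) we need one more property of the configuration. Fix a point $z_0$, and let $\Gamma_\theta(t)$ be the free path leaving it at angle $\theta$. Its *tube* consists of the points
$$\Gamma_\theta(t)+ipe^{i\theta_t},\qquad D/2\le t\le T_1,\quad|p|\le a(1+\sqrt\delta).$$
Let $(t_1,p_1)$ be the Poisson point in the tube with least $t$. Call $\theta$ *clean* if this point exists, $t_1\le T_1-1$, and $|p_1|\le a(1-\sqrt\delta)$. Put
$$X(\theta)=e^{\beta Y_0(\theta,t_1,p_1/a)}\ \text{ if }\theta\text{ is clean},\qquad X(\theta)=N\ \text{ otherwise}.$$
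For clean $\theta$ we have $|Y_0|\le CT$, so $0\le X\le N$ always.

The area element of the tube is $(1+O(a))\,dt\,dp$. The pair $(t_1,p_1/a)$ therefore has density at most $(1+CD)e^{-t}/2$. The probability that $\theta$ is not clean is at most $C(e^{-T_1}+\sqrt\delta)\le C\eta$. By (c), the expectation of $X(\theta)$ is at most $1+CT^3\eta$.

By (G), every point $z$ of the tube has $|\vartheta(z-z_0)-\theta|\le C\delta^2$. Tubes whose angles differ by more than $2C\delta^2$ are thus disjoint. They are much shorter than $L$, so the corresponding values of $X$ are independent.

Let $I$ be an interval of length $\Delta+\delta^{3/2}$. The average of $X$ over $I$ is a mixture, over a shift, of averages of $M\ge1/(C\delta)$ independent values at equally spaced angles. Jensen's inequality extends Hoeffding's exponential-moment bound [12] to this mixture. The average therefore exceeds its expectation by $\eta$ with probability at most
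$$\exp(-2M\eta^2/N^2)\le\exp\big(-\delta^{-1/2}/CT^6\big).$$
This is smaller than any power of $a$. We may thus assume:

(iii) $\int_IX\,d\theta\le(1+CT^3\eta)\Delta$ for all six choices of $Y$, all $z_0$ in a fixed $a\delta$-net of the cell, and all such $I$ with left endpoint in $\delta^2\mathbb Z$.

**(f)** We now prove (22) for any configuration satisfying (i)–(iii). Let $W$ be a narrow pencil. Its base points lie within $Ca\delta$ of a net point $z_0$. One of the intervals $I$ in (iii) contains its angles together with their $C\delta^2$-neighborhood.

Divide the boundary of every disk into arcs of angle $\delta$. Call an arc $\alpha$, or its disk, *used* if a far flight from $W$ ends on it. By (G), $J$ has a single value on each used disk up to a factor $1+O(\delta^2)$.

Take two rays of $W$ ending on $\alpha$. Applying (G) to their displacements gives
$$|\theta_1-\theta_2|\le C\delta^2\big(|\psi_1'-\psi_2'|+|\theta_1-\theta_2|\big).$$
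Their incoming directions $\theta-\varepsilon\,{\rm Im}Z$ therefore differ by $O(\delta^2)|\psi'_1-\psi_2'|$, and the reflection law gives
$$\theta_1'-\theta_2'=(2+O(\delta^2))(\psi_1'-\psi_2').$$
Other disks may shadow parts of $\alpha$. Filling these gaps by linear interpolation places all rays reflected from $\alpha$ in one narrow pencil.

The integrand is positive. After changing variables to $\theta'$, the rays ending on $\alpha$ therefore contribute at most $w_\alpha U_{k-1}$ to the integral over $W$, where
$$w_\alpha=\Delta\,\sup_\alpha\,(e^{\beta Y}/\Lambda).$$
If the disk is paired, $V_{k-1}$ replaces $U_{k-1}$. It remains to sum the weights $w_\alpha$.

Call a used arc *regular* if some ray ending on it has $\cos\phi\ge\sqrt\delta$. Let $M_\alpha$ be the supremum of $e^{\beta Y}$ on it. Equations (4), (18) and (20) give $M_\alpha\le2$. Let $I_\alpha=\vartheta(\alpha-z_0)\subset I$ be the set of angles under which $\alpha$ is seen from $z_0$. By (G),
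$$|I_\alpha|=(a\delta/J)(\cos\phi+O(\delta)).$$
Comparison with Eq. (18) gives
$$w_\alpha\le(1+C\sqrt\delta)\,M_\alpha|I_\alpha| .\tag{23}$$
The intervals $I_\alpha$ of the regular arcs of one disk have disjoint interiors.

A disk has at most $C\delta^{-1/2}$ other used arcs. Each has $w_\alpha\le C\delta^{3/2}a/J$, by Eqs. (18) and (20). Every used disk is seen under an interval of length at least $a/J$ inside $I$, so (16) gives $\sum a/J\le N|I|$, the sum running over used disks. The irregular arcs thus have total weight at most $C\delta N\Delta$.

The same estimates show that each used disk has total weight at most $Ca/J$. By (i), a paired disk reached by a far flight lies at distance at least $a^{4/5}$. All paired disks together therefore have weight at most
$$Ca^{-1/20}a^{1/5}\le a^{1/10}\Delta .$$
This gives the last term of (22).

For the regular arcs we must integrate
$$Q(\theta)=\sum_{\alpha\ {\rm regular}}M_\alpha\mathbf 1_{I_\alpha}(\theta).$$
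By (16), $Q\le N$ almost everywhere. In particular $Q\le X$ when $\theta$ is not clean.

Let $\mathcal E$ be the set of angles whose tube contains a paired point. By (G), the partner of the emitting disk accounts for measure $O(\delta^2)$, and each other paired point for measure $O(a^{1/5})$. So $|\mathcal E|\le C\delta^2$. We claim that
$$Q(\theta)\le(1+C\eta)X(\theta)\qquad\text{for almost every clean }\theta\notin\mathcal E .\tag{24}$$

Suppose $\theta\in I_\alpha$, and take any ray of $W$ that ends on $\alpha$, after a time $\tau$. By (G), its launch angle differs from $\theta$ by $O(a\delta/J)$, where $J\ge\min(\tau,1)/C$. By Eq. (2), for all times up to $\min(\tau,T_1)$ it stays within
$$Ca\delta\,(1+Te^{\varepsilon T_1})\le CTa\delta^{3/4}\le a\sqrt\delta/2$$
of $\Gamma_\theta$.

The disk at $(t_1,p_1)$ is unpaired, hence retained. If $\tau\ge t_1$, the ray would be inside this disk at time $t_1$. So $\tau<t_1$. The center of the disk actually struck then lies in the tube, at a time $\tau+O(a)$. That time is at least $t_1$, by the definition of $t_1$. The two centers are therefore $O(a)$ apart, and they coincide because the first is unpaired.

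It follows that only one $\alpha$ contributes to $Q(\theta)$, and that
$$\tau=t_1+O(a),\qquad\sin\phi=p_1/a+O(T\delta^{3/4}).$$
Since $\theta$ is clean, $\cos^2\phi\ge\sqrt\delta/2$. The errors in $\theta'$ and $\ln\cos\phi$ are thus $O(T\delta^{1/2})$ and $O(T\delta^{1/4})$. With (G) and Eqs. (18) and (19), we obtain
$$Y=Y_0(\theta,t_1,p_1/a)+O(T^2\eta).$$
As $\beta T^2\le1$, this proves (24).

Combining (23), (24) and (iii),
$$\sum_\alpha w_\alpha\le(1+C\eta)\Big(\int_IX\,d\theta+N|\mathcal E|\Big)+C\delta N\Delta\le(1+T^4\eta)\Delta ,$$
which completes the proof of (22).

**(g)** We have $Ca^{1/10}/(\delta\omega)\le T^4\eta$. Induction in (21) and (22) therefore gives
$$U_k\le(1+2T^4\eta)^k,\qquad V_k\le\frac C{\delta\omega}(1+2T^4\eta)^k .$$
Recall that $\beta^2=\eta$. By Markov's inequality, the rays of a narrow pencil with $Y_1+\dots+Y_k\ge3T^4\beta k$ have measure at most $C\omega^{-1}e^{-T^4\eta k}$. This is summable in $k$. The terms in $h$ telescope, so the Borel-Cantelli lemma, applied with both signs, gives
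$$\limsup_{k\to\infty}\Big|\frac1k\sum_{l=1}^kF_l-\langle F_0\rangle\Big|\le3T^4\beta\tag{25}$$
for almost every ray and all three observables. The rays leaving a fixed boundary point form a pencil. By Fubini's theorem and (ii), Eq. (25) holds for almost every initial condition.

Apart from signs, the matrices (5) and (6) are nonnegative, and after one step their product is strictly positive. The norm of the full product is therefore comparable to the growth of the vector $(\xi,u)=(0,1)$. Since $\xi/u$ stays bounded at fixed $a$, that growth is comparable to $\Lambda_1\cdots\Lambda_k$. The constants in these comparisons do not depend on $k$.

Dividing by the elapsed time and using Eq. (25) gives (15) for $\lambda_+(t)$ and $x(t)/t$, with error $CT^5\beta=o(a^\kappa)$. The determinant gives it for $\lambda_-(t)$. This proves the theorem. ∎

We close with the scope of these results. The error in (15) tends to zero, so the theorem determines the term $\pm\ln(1/a)$ and the entire field-dependent term of order one. In particular, it establishes the coefficients of Ref. [3] for the deterministic gas, when the limits $t\to\infty$, $a\to0$ and $\varepsilon\to0$ are taken in that order. It bounds every limit point of the finite-time exponents, without asserting that they converge. The power $\kappa$ has not been optimized, and the error is too large to resolve the density corrections of Refs. [5,6]. The cell may grow as a small power of the inverse density, but the infinite array at fixed density is not covered.
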